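\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\Vol}{\operatorname{Vol}}
\DeclareMathOperator{\Fix}{Fix}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}

\title[The Volume Bound for Betti Numbers of Orbifolds]{A Short Proof of the Volume Bound for Betti Numbers of Negatively Curved Orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kapon and Slutsky proved that, over any field, the total Betti number of a finite-volume orbifold with curvature in $[-1,0)$ is at most a dimensional constant times its volume. We give a short proof from convexity, volume comparison and the Margulis lemma. The orbifold is filtered by its singular strata, and each step of the filtration is dominated by a complex with few cells. The links of the singularities play no role, so no estimate for spherical quotients is needed.
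\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a Hadamard manifold of dimension $n\ge 2$ whose sectional curvature satisfies $-1\le K\le 0$. A \emph{lattice} is a discrete subgroup $\Gamma\le\Isom(X)$ for which the orbifold $O=X/\Gamma$ has finite volume. We write $b_i(O;\F)$ for the Betti numbers of the underlying space of $O$ over a field $\F$.

When $O$ is a negatively curved manifold, these numbers are bounded by the volume \cite[\S10]{BGS85}:

\begin{thm}[Gromov]\label{thm:gromov}
If $-1\le K<0$ and $\Gamma$ is a torsion-free lattice, then $\sum_i b_i(X/\Gamma;\F)\le C_n\Vol(X/\Gamma)$ for every field $\F$, where $C_n$ depends only on $n$.
\end{thm}

For manifolds, later work bounds the homotopy type \cite{Gel04} and the torsion in homology \cite{BGS20}, and weakens the curvature hypotheses \cite{Qian}. For orbifolds, Samet \cite{Samet} proved the inequality of Theorem~\ref{thm:gromov} in characteristic $0$. Senska \cite{Senska} treated hyperbolic orbifolds over all fields, with a constant that also depends on the orders of the finite subgroups. The general case is due to Kapon and Slutsky \cite[Thm.~1.2]{KS}, and the purpose of this paper is to give a simpler proof of their result.

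\begin{thm}[Kapon--Slutsky]\label{thm:main}
For each $n\ge2$ there is a constant $C_n$ with the following property. If $X$ is an $n$--dimensional Hadamard manifold with $-1\le K<0$, $\Gamma\le\Isom(X)$ is a lattice and $\F$ is a field, then
\[
\sum_{i\ge0} b_i(X/\Gamma;\F)\ \le\ C_n\Vol(X/\Gamma).
\]
\end{thm}

The lattice need not be cocompact, and the curvature need not be bounded away from $0$. The condition $n\ge2$ is implicit in \cite{KS}, since short circles violate the bound.

The difficulty is that a ball around a point with a large stabilizer has very little volume in $O$. Our geometric input deals with this. Call a set \emph{$\varepsilon$--separated} if its distinct points are at distance at least $\varepsilon$, and put
\[
Z_\varepsilon:=\{x\in X:\ \text{the orbit $\Gamma x$ is $\varepsilon$--separated}\}.
\]
Points of $Z_\varepsilon$ may have stabilizers of any order.

\begin{thm}\label{thm:count}
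Let $-1\le K\le0$, let $\Gamma$ be a lattice and let $0<\varepsilon\le1$. Every $\varepsilon$--separated subset of $Z_\varepsilon/\Gamma$ has at most $C(n,\varepsilon)\Vol(X/\Gamma)$ points.
\end{thm}

We prove this in Section~\ref{sec:count}. In Section~\ref{sec:strata} we filter $O$ by the dimension of its strata, starting from the short closed geodesics. We show that the relative homology of each step is carried by simplices whose vertices lie in a separated subset of $Z_\varepsilon/\Gamma$.

\subsection{Comparison with Earlier Proofs}
The proof in \cite{KS} follows Samet's. It uses his theory of stable singular submanifolds, his good cover of the quasi-thick part, his count of short geodesics and his analysis of the critical sets of a Morse function. Each critical set contributes a bundle of spherical quotients $S^k/G$. These are estimated in \cite{KS} by means of Jordan's theorem, Smith theory, transfer and two spectral sequences.

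None of these ingredients is used below, and neither is Theorem~\ref{thm:gromov}. The Morse function attaches a singular stratum to the less singular points around it, which is why the link appears. We attach the strata in the opposite order. We therefore neither need nor reprove the bound for $S^k/G$. The number of short geodesics is read off from an exact sequence at the end.

Several ideas are borrowed. Theorem~\ref{thm:count} is a close relative of \cite[Thm.~3.2]{Samet}; see also \cite{SametFinite}. The plan of leaving a singular submanifold along a normal geodesic and inducting on dimension comes from there and from \cite{BGS85}. What differs is Claim~\ref{claim:propagate}, where a descending chain of fixed sets replaces stability and the Margulis lemma. Flows that increase small displacements go back to Gromov \cite{BGS85} and are used in \cite{Gel04,Gel11,BGS20}. Lemma~\ref{lem:psi} follows Gelander's approach to the Kazhdan--Margulis theorem \cite{Gel11}. Mapping to a nerve and returning by centers of mass is a standard device.

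\section{Separated orbits in non-positive curvature}\label{sec:count}

In this section we assume only $-1\le K\le 0$.

\subsection{Setting and standard facts}
For $\gamma\in\Gamma$ put $d_\gamma(x):=d(x,\gamma x)$. The action of $\Gamma$ is proper, so each stabilizer $\Gamma_x$ is finite. Note that $x\in Z_\varepsilon$ if and only if $d_\gamma(x)<\varepsilon$ implies $\gamma\in\Gamma_x$. Balls $B(x,\rho)$ are closed. We use the following facts; see \cite{BGS85,BH}, and \cite{Karcher} for the last one.

\begin{enumerate}[label=(G\arabic*)]
\item\label{G:pack} The volume of a ball in $X$ lies between the Euclidean and hyperbolic values. Hence the size of a $\rho$--separated subset of a ball of radius $\rho'$ is bounded in terms of $n,\rho,\rho'$.
\item\label{G:fix} The function $d_\gamma$ is convex and $2$--Lipschitz, and $d_\gamma^2$ is smooth. If a set $S$ of isometries fixes $x$, then $\Fix(S)$ is the image under $\exp_x$ of the subspace of $T_xX$ fixed by $S$. It is a closed convex submanifold, and a proper inclusion between such fixed sets strictly lowers the dimension.
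\item\label{G:proj} The nearest point projection $\pi_C$ to a nonempty closed convex set $C$ is $1$--Lipschitz. If $\gamma C=C$, then $\gamma$ commutes with $\pi_C$, and so $d_\gamma(\pi_C(x))\le d_\gamma(x)$.
\item\label{G:bar} Finitely many points $x_i$ with weights $t_i\ge0$, $\sum t_i=1$, have a \emph{center of mass}, the unique minimizer of $\sum t_i\,d(\cdot,x_i)^2$. It is equivariant under isometries, is continuous in the weights, and lies in every closed convex set containing the $x_i$. In particular, a finite group preserving a nonempty closed convex set fixes a point of it.
\end{enumerate}

\subsection{Moving to a larger stratum}

\begin{lem}\label{lem:pigeon}
There is $M=M(n,\varepsilon)\ge1$ such that, among any $M+1$ isometries moving a point $z\in X$ by at most $1$, there are two, $g$ and $g'$, with $d(gw,g'w)<\varepsilon/2$ for all $w\in B(z,n)$.
\end{lem}

\begin{proof}
Choose an $\varepsilon/8$--dense subset $\{w_1,\dots,w_a\}$ of $B(z,n)$, and partition $B(z,n+1)$ into $b$ pieces of diameter less than $\varepsilon/4$. By \ref{G:pack} we can do this with $b^a\le M(n,\varepsilon)$. Two of the isometries send each $w_i$ into the same piece, and the triangle inequality finishes the proof.
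\end{proof}

The next lemma recovers a singular point of $Z_\varepsilon$ from a less singular point and one short element.

\begin{lem}\label{lem:step}
Let $0<\varepsilon\le1$ and $\delta:=\varepsilon/(4M)$. Let $x\in Z_\varepsilon$ with $\Gamma_x\ne1$, and put $Y:=\Fix(\Gamma_x)$. Then there are $y\in Z_\delta$ and $h\in\Gamma$ such that
\[
d_h(y)=\delta,\qquad \Fix\langle\Gamma_y,h\rangle=Y\subsetneq\Fix(\Gamma_y),\qquad \pi_Y(y)=x .
\]
\end{lem}

\begin{proof}
Among the unit vectors at $x$ normal to $Y$, choose $v$ whose stabilizer $H\le\Gamma_x$ has maximal order. Then $H\neq\Gamma_x$, and a subgroup of $\Gamma_x$ larger than $H$ fixes no nonzero normal vector. By \ref{G:fix},
\begin{equation}\label{eq:max}
\Fix\langle H,\eta\rangle=Y\qquad\text{for every }\eta\in\Gamma_x\setminus H .
\end{equation}
The ray $c(t):=\exp_x(tv)$ is fixed by $H$, and $\pi_Y(c(t))=x$. For $\eta\in\Gamma_x\setminus H$, the convex function $d_\eta(c(t))$ vanishes only at $t=0$, so it increases to infinity. Hence there are $T>0$ and $h\in\Gamma_x\setminus H$ such that $y:=c(T)$ satisfies
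\begin{equation}\label{eq:T}
d_h(y)=\min_{\eta\in\Gamma_x\setminus H}d_\eta(y)=\delta .
\end{equation}

Call $t\ge0$ \emph{good} if every $\gamma\in\Gamma$ with $d_\gamma(c(t))<\varepsilon/2$ lies in $\Gamma_x$. If $T$ is good, then \eqref{eq:T} gives $\Gamma_y=H$ and $y\in Z_\delta$, and the lemma follows from \eqref{eq:max} and $y\notin Y$. Every $t\le\varepsilon/4$ is good because $x\in Z_\varepsilon$. So it suffices to prove the following claim.

\begin{claim}\label{claim:propagate}
If $t\in[\varepsilon/4,T]$ is good, then so is every $u\in[t,t+\frac14]$.
\end{claim}

Put $z:=c(t)$ and $L:=\langle H,h\rangle$. We first find an element of $L$ which moves $z$ and is short on a large ball. The center of mass of the orbit $Lz$ lies in $\Fix(L)=Y$. Thus some point of $Lz$ is at distance at least $d(z,Y)=t\ge M\delta$ from $z$. The generators of $L$ move $z$ by at most $\delta$, so this point is joined to $z$ by a chain in $Lz$ with steps of length at most $\delta$. On this chain the distance to $z$ takes a value in $[j\delta,(j+1)\delta)$ for each $j=0,\dots,M$. This gives $M+1$ distinct points of $Lz$ in $B(z,1)$. Lemma~\ref{lem:pigeon} now provides $\eta=g^{-1}g'\in L$ with
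\[
\eta z\ne z\qquad\text{and}\qquad d_\eta<\varepsilon/2\ \text{ on }B(z,n).
\]
In particular $\eta\in\Gamma_x\setminus H$.

If $d_\gamma(z)\le n$, then $\gamma^{-1}\eta\gamma$ moves $z$ by $d_\eta(\gamma z)<\varepsilon/2$. Since $t$ is good, $\gamma^{-1}\eta\gamma\in\Gamma_x$. The fixed sets
\[
E_j:=\bigcap_{\gamma\in\Gamma,\ d_\gamma(z)\le j}\Fix(\gamma^{-1}\eta\gamma),\qquad j=0,\dots,n,
\]
therefore satisfy $Y\subset E_n\subset\dots\subset E_0\subset\Fix(\eta)\ne X$. Their dimensions lie in $\{0,\dots,n-1\}$, so $E_j=E_{j+1}=:E$ for some $j<n$. If $g\in\Gamma$ and $d_g(z)\le1$, then
\[
g^{-1}E=\bigcap_{d_\gamma(z)\le j}\Fix\bigl((\gamma g)^{-1}\eta(\gamma g)\bigr)\ \supset\ E_{j+1}=E .
\]
The same holds for $g^{-1}$. Thus \emph{every element of $\Gamma$ moving $z$ by at most $1$ preserves $E$}.

In particular $H$ preserves $E$, so $\pi_E(c(u))$ is fixed by $H$. It is also fixed by $\eta$, so it lies in $Y$ by \eqref{eq:max}. As $Y\subset E$, this forces $\pi_E(c(u))=\pi_Y(c(u))=x$. Now suppose $d_\gamma(c(u))<\varepsilon/2$. Then $d_\gamma(z)<\varepsilon/2+1/2\le1$, so $\gamma$ preserves $E$. By \ref{G:proj}, $d_\gamma(x)<\varepsilon/2$, and hence $\gamma\in\Gamma_x$. This proves the claim and the lemma.
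\end{proof}

\subsection{Induction on the codimension}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Consider finite families of points $x_i\in Z_\varepsilon$ whose images in $O$ are pairwise at distance at least $\varepsilon$, and for which $\Fix(\Gamma_{x_i})$ has codimension at most $k$. Let $P_k(\varepsilon)$ be the supremum of their sizes. We must bound $P_n(\varepsilon)$.

If $k=0$ the stabilizers are trivial, and the open $\varepsilon/2$--balls around the $x_i$ embed disjointly in $O$. So $P_0(\varepsilon)\le C(n,\varepsilon)\Vol(O)$ by \ref{G:pack}. By induction on $k$, it is enough to show that, with $\delta$ as in Lemma~\ref{lem:step},
\begin{equation}\label{eq:recursion}
P_k(\varepsilon)\le P_0(\varepsilon)+C(n,\delta)\,P_{k-1}(\delta/2)\qquad(k\ge1).
\end{equation}

Take a family $(x_i)$ as above and discard the at most $P_0(\varepsilon)$ points with trivial stabilizer. For each remaining point take $y_i,h_i$ from Lemma~\ref{lem:step}. Choose a maximal subset $S$ of the $y_i$ whose images in $O$ are pairwise at distance at least $\delta/2$. Then $|S|\le P_{k-1}(\delta/2)$. After replacing each triple $(x_i,y_i,h_i)$ by a suitable $(\gamma x_i,\gamma y_i,\gamma h_i\gamma^{-1})$, we can assign to each $i$ a point $y\in S$ with $d(y_i,y)<\delta/2$.

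Both $y_i$ and $y$ lie in $Z_\delta$, so $\Gamma_{y_i}=\Gamma_y$. The point $h_iy$ lies in the $\delta$--separated set $\Gamma y\cap B(y,2\delta)$. Given $y$, there are thus at most $C(n,\delta)$ possibilities for the coset $h_i\Gamma_y$. This coset determines $Y=\Fix\langle\Gamma_y,h_i\rangle$, and $x_i=\pi_Y(y_i)$ is at distance less than $\delta/2$ from $\pi_Y(y)$. Two indices with the same $y$ and the same coset therefore give points less than $\delta<\varepsilon$ apart, so the indices are equal. This proves \eqref{eq:recursion}.
\end{proof}

\section{The singular strata of negatively curved orbifolds}\label{sec:strata}

From now on $-1\le K<0$. We deduce Theorem~\ref{thm:main} from Theorem~\ref{thm:count} using two equivariant deformations. The first moves cycles out of the ends of $O$. The second collapses the remaining thin part of each stratum into lower strata and short geodesics. An equivariant map can only enlarge stabilizers, so both deformations respect the filtration by strata.

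\subsection{Elementary groups and short axes}
Write $\Gamma_\varepsilon(x):=\langle\gamma\in\Gamma: d_\gamma(x)\le\varepsilon\rangle$. By properness this group is finitely generated, and $\Gamma_\varepsilon(y)\le\Gamma_\varepsilon(x)$ for all $y$ near $x$. A \emph{line} is a complete geodesic. We need two more standard facts.

\begin{enumerate}[label=(G\arabic*),start=5]
\item\label{G:strict} Let $\alpha\in\Gamma$ have infinite order. Then $d_\alpha$ is positive and smooth. Since $K<0$, the second variation formula shows that $d_\alpha$ is strictly convex along every line not preserved by $\alpha$. There is at most one $\alpha$--invariant line, and $d_\alpha$ is minimal at each of its points.
\item\label{G:margulis} (The Margulis lemma \cite[\S8]{BGS85}.) There is $\mu=\mu(n)\in(0,1]$ such that $\Gamma_\mu(x)$ is virtually nilpotent for every $x\in X$.
\end{enumerate}

Call a subgroup of $\Gamma$ \emph{elementary} if it is finitely generated and virtually nilpotent. An \emph{axis} of an infinite elementary group is a line that it preserves. By convention, finite groups have no axis.

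\begin{lem}\label{lem:convex}
Let $G\le\Gamma$ be elementary.
\begin{enumerate}[label=(\arabic*)]
\item A line preserved by an infinite subgroup of $G$ is the unique axis of $G$.
\item There is a smooth $G$--invariant vector field $V_G$ on $X$ such that
\[
(V_G\,d_\gamma^2)(x)\ge0\qquad\text{for all }\gamma\in G,\ x\in X,
\]
with strict inequality unless $\gamma x=x$ or $x$ lies on an axis of $G$. If $G$ has an axis, then $V_G$ vanishes on it.
\end{enumerate}
\end{lem}

\begin{proof}
We take $V_G:=\nabla f$ for a smooth $G$--invariant convex function $f$. If $G$ is finite, let $f$ be the squared distance to a fixed point; it is strictly convex.

If $G$ is infinite, let $N\triangleleft G$ be nilpotent of finite index. Being infinite, finitely generated and nilpotent, $N$ has a central element of infinite order. This element has finitely many $G$--conjugates $\alpha_1,\dots,\alpha_m$, all central in $N$. Put $f:=\sum_i d_{\alpha_i}$.

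Suppose that an infinite subgroup of $G$ preserves a line $\ell$. The subgroup contains some $\beta\in N$ of infinite order, and $\ell$ is the only $\beta$--invariant line. Each $\alpha_i$ commutes with $\beta$ and so preserves $\ell$. Thus $\ell$ is the only $\alpha_i$--invariant line, for each $i$. As $G$ permutes the $\alpha_i$, this proves (1). By (1) and \ref{G:strict}, $f$ is strictly convex along every line other than the axis, and is minimal on the axis if there is one.

It remains to check the inequality. If $\gamma x=x$ then $\nabla d_\gamma^2(x)=0$. Otherwise $\nabla d_\gamma(x)=-v_+-v_-$, where $v_\pm$ is the unit vector at $x$ pointing to $\gamma^{\pm1}x$. Since $f(\gamma^{\pm1}x)=f(x)$, convexity gives $\langle\nabla f,v_\pm\rangle\le0$, and strict convexity makes this strict when $x$ is not on an axis.
\end{proof}

Fix $r:=\mu/20$. A line is a \emph{short axis} if some element of $\Gamma$ translates it by an amount in $(0,12r]$. Let $A$ be the union of the short axes. They form a locally finite family, by properness and \ref{G:strict}. They are pairwise disjoint, because a short axis through $x$ is the unique axis of $\Gamma_\mu(x)$. Hence
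\begin{equation}\label{eq:circles}
A/\Gamma\ \text{ is a disjoint union of circles and compact intervals.}
\end{equation}

\subsection{A flow out of the ends}
Define
\[
\psi_\gamma:=\max\{\mu^2-d_\gamma^2,\,0\},\qquad \psi:=\sum_{\gamma\in\Gamma}\psi_\gamma .
\]
The sum is locally finite, so $\psi$ descends to a continuous function on $O$.

\begin{lem}\label{lem:psi}
The sublevel sets of $\psi$ in $O$ are compact, and $Z_\mu\ne\emptyset$.
\end{lem}

\begin{proof}
A bound on $\psi(x)$ bounds the number of $\gamma$ with $d_\gamma(x)\le\mu/2$, and hence the multiplicity of the map $B(x,\mu/4)\to O$. So the $\mu/4$--balls in $O$ centered in a given sublevel set have volume bounded away from zero. Since $\Vol(O)<\infty$, the sublevel set is bounded, hence compact.

Let $x$ be a minimum point of $\psi$, put $G:=\Gamma_\mu(x)$, and let $U$ be an open neighborhood of $x$ on which $\psi=\sum_{\gamma\in G}\psi_\gamma$. If $x$ lies on an axis of $G$, move it slightly off the axis in a perpendicular direction, staying in $U$; here we use $n\ge2$. By \ref{G:proj} this does not increase $\psi$, so $x$ is still a minimum point. If some $\gamma$ had $0<d_\gamma(x)<\mu$, then following $V_G$ for a short time would strictly decrease $\psi$, by Lemma~\ref{lem:convex}. So $x\in Z_\mu$.
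\end{proof}

Now consider the open $\Gamma$--invariant set
\[
W:=\{x\in X:\ \Gamma_{16r}(x)\text{ is finite or preserves a line}\}.
\]

\begin{prop}\label{prop:flow}
There is a $\Gamma$--equivariant flow $\varphi_t$ on $X$ which fixes $A$ pointwise and carries any given compact subset of $O$ into $W/\Gamma$ for all large $t$.
\end{prop}

\begin{proof}
For $x\in X$ put $G:=\Gamma_\mu(x)$, which contains $\Gamma_x$. Choose an open ball $U_x$ around $x$ so small that $\Gamma_\mu(y)\le G$ for $y\in U_x$, and $\gamma U_x\cap U_x=\emptyset$ for $\gamma\notin\Gamma_x$. Then $V_G|_{U_x}$ extends to a $\Gamma$--invariant field on $\Gamma U_x$. Glue these fields by a smooth $\Gamma$--invariant partition of unity, and multiply by a positive invariant function to make the result bounded. We obtain a complete invariant field $V$. Let $\varphi_t$ be its flow.

At each point $y$, the vector $V(y)$ is a positive combination of values of fields as in Lemma~\ref{lem:convex}, for elementary groups containing $\Gamma_\mu(y)$. Therefore $V=0$ on $A$, and:
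\begin{enumerate}[label=(\alph*)]
\item $(Vd_\gamma^2)(y)\ge0$ whenever $d_\gamma(y)\le\mu$;
\item if equality holds for some such $\gamma$ with $\gamma y\ne y$, then $\Gamma_\mu(y)$ preserves a line.
\end{enumerate}
By (a), every $\psi_\gamma$ is non-increasing along the flow. As $16r<\mu$, the groups $\Gamma_{16r}(\varphi_tx)$ decrease with $t$, so the open sets $\varphi_t^{-1}(W)$ increase with $t$. It suffices to show that they cover $X$.

Fix $x$. By Lemma~\ref{lem:psi} its forward trajectory is relatively compact in $O$, so $\gamma_j\varphi_{t_j}x\to y$ for some $t_j\to\infty$, $\gamma_j\in\Gamma$ and $y\in X$. As in LaSalle's invariance principle, for every $s\ge0$ we have
\[
\psi(\varphi_sy)=\lim_j\psi(\varphi_{t_j+s}x)=\inf_{t\ge0}\psi(\varphi_tx).
\]
So each summand $\psi_\gamma(\varphi_sy)$ is constant in $s$, and $(Vd_\gamma^2)(y)=0$ whenever $d_\gamma(y)<\mu$. By (b), $\Gamma_{16r}(y)$ fixes $y$ or preserves a line. Thus $y\in W$, and $\varphi_{t_j}x\in W$ for large $j$.
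\end{proof}

\subsection{Bounding the contribution of one stratum}
For $-1\le k\le n$ put
\[
X_k:=A\cup\{x\in X:\ \dim\Fix(\Gamma_x)\le k\},\qquad O_k:=X_k/\Gamma .
\]
Thus $O_{-1}=A/\Gamma$ and $O_n=O$. Fix a field $\F$. We use singular homology with coefficients in $\F$, and write $b(\cdot)$ for the sum of all the Betti numbers of a space or a pair.

\begin{prop}\label{prop:stratum}
For $0\le k\le n$ we have $b(O_k,O_{k-1})\le C(n)\Vol(O)$.
\end{prop}

\begin{proof}
Write $W_j:=W\cap X_j$. We will factor the inclusion $(W_k,W_{k-1})\to(X_k,X_{k-1})$, up to equivariant homotopy, through a simplicial pair with few orbits of relative cells.

\smallskip\noindent
\textbf{The map to a complex.}
Let $\mathcal N\subset W_k$ be the preimage of a maximal $r$--separated subset of $W_k/\Gamma$. This set is $\Gamma$--invariant and locally finite in $X$, and every point of $W_k$ is at distance less than $r$ from it. Let $R$ be the simplicial complex whose simplices are the finite subsets of $\mathcal N$ of diameter less than $2r$. Define $p:W_k\to R$ by giving $p(x)$ barycentric coordinates proportional to $\max\{r-d(x,v),0\}$, for $v\in\mathcal N$. This map is continuous and equivariant.

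\smallskip\noindent
\textbf{The map back.}
For $v\in\mathcal N$ consider the elementary groups
\[
H_v:=\Gamma_{6r}(v)\ \le\ G_v:=\Gamma_{16r}(v).
\]
If $G_v$ is infinite then it has an axis $\ell_v$, because $v\in W$. Put
\[
C_v:=\begin{cases}
\Fix(H_v)&\text{if $G_v$ is finite,}\\
\Fix(H_v)\cap\ell_v&\text{if $G_v$ is infinite and $H_v$ is finite,}\\
\ell_v&\text{if $H_v$ is infinite.}
\end{cases}
\]
This closed convex set is nonempty by \ref{G:bar}. Set $q(v):=\pi_{C_v}(v)$, and extend $q$ over each simplex by centers of mass. We obtain a continuous equivariant map $q:R\to X$.

\begin{claim}\label{claim:carrier}
Let $\sigma$ be a simplex of $R$, and let $z\in X$ be within $2r$ of all its vertices.
\begin{enumerate}[label=(\arabic*)]
\item If $z$ lies on a short axis $\ell$, then $q(\sigma)\subset\ell$.
\item Either $q(\sigma)\subset\Fix(\Gamma_{2r}(z))$ or $q(\sigma)\subset A$.
\item If $z\in X_j$, then $q(\sigma)\subset X_j$. If $z\in X_k\setminus Z_{2r}$, then $q(\sigma)\subset X_{k-1}$.
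\end{enumerate}
\end{claim}

By \ref{G:bar}, a closed convex set contains $q(\sigma)$ as soon as it contains $C_v$ for every vertex $v$ of $\sigma$.

For (1), an element translating $\ell$ by at most $12r$ moves each vertex $v$ by at most $16r$. So $G_v$ is infinite and $C_v\subset\ell_v=\ell$, by Lemma~\ref{lem:convex}(1).

For (2), note that $\Gamma_{2r}(z)\le H_v$ for every vertex $v$. If all the $H_v$ are finite, then all the $C_v$ lie in $\Fix(\Gamma_{2r}(z))$. Suppose instead that some $H_v$ is infinite. For every vertex $w$ we have $H_v\le G_w$, so $C_w\subset\ell_w=\ell_v$, and $q(\sigma)\subset\ell_v$. It remains to see that $\ell_v$ is short. The generators of $H_v$ move $\pi_{\ell_v}(v)$ by at most $6r$, and by properness they generate an infinite group of isometries of $\ell_v$. So either one of them acts as a nontrivial translation, or two act as distinct reflections. This generator, or the product of these two, translates $\ell_v$ by an amount in $(0,12r]$.

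For (3), we may assume $q(\sigma)\not\subset A$. Then $z\notin A$ by (1). By (2), every $x\in q(\sigma)$ satisfies
\[
\Fix(\Gamma_x)\subset\Fix(\Gamma_{2r}(z))\subset\Fix(\Gamma_z).
\]
If $z\notin Z_{2r}$, the second inclusion is proper, since $\Gamma_{2r}(z)$ does not fix $z$. Now \ref{G:fix} gives (3), and the claim is proved.

\smallskip\noindent
\textbf{The factorization.}
Let $R'$ be the $\Gamma$--invariant subcomplex of $R$ formed by the simplices $\sigma$ with $q(\sigma)\subset X_{k-1}$. Applying (3) with $z$ a vertex of $\sigma$ shows that $q(R)\subset X_k$, and that
\begin{equation}\label{eq:thick}
\text{every simplex of $R$ not in $R'$ has all its vertices in $Z_{2r}$.}
\end{equation}
Applying (3) to $z\in W_{k-1}$ and the smallest simplex containing $p(z)$ shows that $p(W_{k-1})\subset R'$. So we have equivariant maps of pairs
\[
(W_k,W_{k-1})\xrightarrow{\ p\ }(R,R')\xrightarrow{\ q\ }(X_k,X_{k-1}).
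\]
The geodesic segment from $z$ to $qp(z)$ lies in $\Fix(\Gamma_z)$, by equivariance. If $z$ is on a short axis, the segment lies in that axis, by (1). Thus the segment lies in $X_j$ whenever $z$ does, and $qp$ is equivariantly homotopic to the inclusion through maps of pairs.

The inclusion induces a surjection
\[
H_*(W_k/\Gamma,W_{k-1}/\Gamma)\longrightarrow H_*(O_k,O_{k-1}).
\]
Indeed, the flow of Proposition~\ref{prop:flow} preserves stabilizers and fixes $A$, so it preserves each $O_j$, and it moves the compact support of any relative cycle into $W/\Gamma$. It follows that
\[
b(O_k,O_{k-1})\le b(R/\Gamma,R'/\Gamma).
\]

\smallskip\noindent
\textbf{Counting cells.}
An element of $\Gamma$ preserving a simplex not in $R'$ moves its vertices by less than $2r$, so it fixes them, by \eqref{eq:thick}. Hence $R/\Gamma$ is obtained from $R'/\Gamma$ by attaching one cell for each orbit of such simplices. Their vertices lie in $\mathcal N\cap Z_{2r}$. This set is $r$--separated in $X$, so by \ref{G:pack} each vertex belongs to at most $C(n)$ such simplices. Finally, $Z_{2r}\subset Z_r$, so $\mathcal N\cap Z_{2r}$ consists of at most $C(n,r)\Vol(O)$ orbits, by Theorem~\ref{thm:count}. As $r$ depends only on $n$, the number of cells is at most a dimensional constant times $\Vol(O)$.
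\end{proof}

\subsection{Summing over the strata}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the exact sequences of triples and Proposition~\ref{prop:stratum},
\[
B:=b(O,A/\Gamma)\le\sum_{k=0}^n b(O_k,O_{k-1})\le (n+1)\,C(n)\Vol(O).
\]
Since $O$ is connected, the exact sequence
\[
H_1(O,A/\Gamma)\longrightarrow H_0(A/\Gamma)\longrightarrow H_0(O)
\]
shows that $A/\Gamma$ has at most $B+1$ components. By \eqref{eq:circles}, $b(A/\Gamma)\le2B+2$, and so
\[
b(O)\le b(A/\Gamma)+B\le 3B+2 .
\]
Finally, $Z_\mu\neq\emptyset$ by Lemma~\ref{lem:psi}, so Theorem~\ref{thm:count} gives $1\le C(n,\mu)\Vol(O)$. This absorbs the additive constant and completes the proof.
\end{proof}

\end{document}
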